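\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[The H\"ormander--Bernhardsson constant]{An elementary proof of the Painlev\'e formula for the H\"ormander--Bernhardsson constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathscr C$ be the norm of point evaluation on the integrable entire functions of exponential type at most $\pi$. Littmann showed by Riemann--Hilbert analysis that $\mathscr C=2\pi/\theta_*^2$, where $\theta_*$ is the blow-up radius of the radial solution of $\Delta v=\cosh v$ with $v(0)=0$. We give a short, self-contained proof of this formula and of the corresponding limit for polynomials, the latter with an error term.

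The solution $v$ determines a Schr\"odinger potential that stays smooth at the blow-up point. We write the extremal function in terms of one solution of this Schr\"odinger equation and verify its extremality with the Poisson formula.
\end{abstract}

\maketitle

\section{Introduction and Result}

For $\tau>0$, let $PW^1_\tau$ consist of the entire functions of exponential type at most $\tau$ that are integrable on $\R$, and put
\[
\mathfrak C_\tau=\inf\{\|f\|_{L^1(\R)}: f\in PW^1_\tau,\ f(0)=1\},\qquad \mathscr C=1/\mathfrak C_\pi .
\]
The study of $\mathscr C=0.54092882\ldots$ goes back to H\"ormander and Bernhardsson \cite{HB93}. Bondarenko, Ortega-Cerd\`a, Radchenko and Seip \cite{BORS25} characterized the extremal function by a differential equation and by a functional equation. Extensions to several variables are given in \cite{GRR26,Gor26a}.

The polynomial counterpart of $\mathfrak C_\tau$ is
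\[
C_n=\inf\Big\{\int_{-1}^1|P(x)|\,dx:\ P\text{ a polynomial},\ \deg P\le n,\ P(0)=1\Big\},
\]
and Levin and Lubinsky \cite{LL15} proved that $nC_n\to\pi\mathfrak C_\pi$.

Littmann \cite{Lit26} identified this limit. Let $v$ be the solution of
\begin{equation}\label{cosh}
v_{\theta\theta}+\frac1\theta v_\theta=\cosh v,\qquad v(0)=0,
\end{equation}
that is analytic at the origin, and let $\theta_*=3.408159\ldots$ be its first singularity on the positive axis. His main theorem states that $nC_n\to\theta_*^2/2$, or equivalently that $\mathscr C=2\pi/\theta_*^2$. His proof passes through paraorthogonal polynomials, the motion of the zeros of Pad\'e approximants, and a steepest descent analysis with a Painlev\'e parametrix. We prove both statements directly, in the following sharper form.

\begin{theorem}\label{main}
For every $\tau>0$ we have $\mathfrak C_\tau=\theta_*^2/(2\tau)$, so that $\mathscr C=2\pi/\theta_*^2$. With $N=2\lfloor n/2\rfloor+3$,
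\begin{equation}\label{rate}
\frac{\theta_*^2}{2N}\le C_n\le\frac{\theta_*^2}{2N}+O(N^{-3}).
\end{equation}
In particular,
\[
\lim_{n\to\infty}nC_n=\frac{\theta_*^2}{2}.
\]
\end{theorem}

The proof needs only linear differential equations, the Poisson formula and the Paley--Wiener theorem. It uses no result from the papers just mentioned.

The second theorem of \cite{Lit26} follows from the same construction. For $\tau=\pi$ the extremal function is unique and even, and its zeros are real and simple \cite{HB93} (see also \cite[Section 2]{GRR26}). Denote its positive zeros by $\tau_1<\tau_2<\cdots$ and put $L=\sum_{j\ge1}(-1)^j/\tau_j$. This is the constant called $L_\tau(1)$ in \cite{BORS25,Lit26}.

\begin{theorem}\label{second}
As $s=\theta-\theta_*\to0-$,
\[
v(\theta)=\log\frac4{s^2}-\frac{s}{\theta_*}+\Big(\frac{\mathscr C}{8\pi}+\frac{L}{3\pi}\Big)s^2+O(|s|^3).
\]
\end{theorem}

The paper is arranged as follows. Section \ref{sec:potential} shows that, in the variable $t=\theta^2/4$, the function $w=e^{-v/2}$ solves a Schr\"odinger equation whose potential is smooth up to and including $T=\theta_*^2/4$. This is what shortens the argument: we can work at the singularity itself, and nothing has to be estimated uniformly on the way to it. Section \ref{sec:extremal} builds from this equation a function $\varphi\in PW^1_{2T}$ and proves that integration against $\sgn\varphi$ is evaluation at the origin. Section \ref{sec:constants} deduces Theorem \ref{main}, and Section \ref{sec:local} proves Theorem \ref{second}.

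Several ideas come from earlier work. The substitution $w=e^{-v/2}$ and the simple zero of $w$ appear in \cite{Lit26}. Lemma \ref{lax} is a scalar version of the Painlev\'e III Lax pair that \cite{Lit26} takes from \cite[Chapter 13]{FIKN06}. The product form of $\varphi$ and identity \eqref{key} are rescaled versions of the factorization and the quadratic differential equation found in \cite[Section 2]{BORS25}; here they are obtained from \eqref{cosh} rather than from extremality. Representing a sign function by the argument of a Herglotz function is the classical approach to Markov's moment problem \cite{AK62}, and it enters \cite{Lit26} through \cite{Peh88}. The link between spectral gaps and exponential decay in a half-plane is also classical (see \cite{EN04}), and a spectral gap argument is applied to this extremal problem in \cite{Gor26a}. Our passage to polynomials adapts the Fej\'er kernel and periodization method for Nikolskii constants; see \cite{Gor05,Gor26b}.

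\subsection*{Generative AI Statement}
This article, including its proofs, was written by the AI system Claude. No step depends on numerical computation.

\section{The Schr\"odinger potential}\label{sec:potential}

Equation \eqref{cosh} determines the Taylor coefficients of $v$ and is invariant under $\theta\mapsto-\theta$, so $v$ is even. Hence $u(t)=v(2\sqrt t)$ is analytic on $[0,T)$, where $T=\theta_*^2/4$, and
\[
(tu')'=\cosh u,\qquad u(0)=0 .
\]
On $[0,T)$ we define
\[
w=e^{-u/2},\qquad V=w''/w .
\]

\begin{lemma}\label{potential}
The number $T$ is finite, and $w$ and $V$ extend to smooth functions on $[0,T]$ with
\begin{equation}\label{system}
w''=Vw,\qquad tV'+2V=-ww'.
\end{equation}
Moreover $w(0)=1$, $w'(0)=-\frac12$, $w(T)=0$ and $w'(T)=-1/\theta_*$.
\end{lemma}

\begin{proof}
From $tu'(t)=\int_0^t\cosh u$ we get $u'(0)=1$ and $u'\ge1$. Thus $w'(0)=-\frac12$, and $0<w\le1$ and $w'<0$ on $[0,T)$. In terms of $w$, the equation for $u$ reads
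\begin{equation}\label{weq}
4tw'^2-4ww'=1+w^4+4tVw^2 .
\end{equation}
Differentiating, using $w''=Vw$ and dividing by $4w^2$, we obtain the second equation in \eqref{system}. Consequently
\begin{equation}\label{Vint}
t^2V(t)=-\int_0^t s\,w(s)w'(s)\,ds
\end{equation}
is increasing and lies between $0$ and $t/2$.

Since $V\ge0$, \eqref{weq} gives $4tw'^2+4|w'|\ge1$, and therefore $-w'\ge1/(8\sqrt t)$ for $1\le t<T$. As $w$ stays positive, $T$ is finite.

By \eqref{Vint}, $V$ now has a finite limit at $T$. The linear equation $w''=Vw$ shows that $w\in C^2[0,T]$, and repeated use of \eqref{system} shows that $w$ and $V$ are smooth at $T$. If $w(T)$ were positive, then $u$ and $u'$ would have finite limits at $T$ and $v$ would continue analytically past $\theta_*$. So $w(T)=0$, and \eqref{weq} gives $4Tw'(T)^2=1$.
\end{proof}

For complex $z$, let $p(t,z)$, $0\le t\le T$, be the solution of
\begin{equation}\label{schr}
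p_{tt}=(V-z^2)p,\qquad p(0,z)=1,\qquad p_t(0,z)=-\tfrac12-z .
\end{equation}
It is entire in $z$ and real for real $z$, and $p(t,0)=w(t)$. The Wronskian $D=wp_t-w'p$ satisfies
\begin{equation}\label{D}
D_t=-z^2wp,\qquad D(0,z)=-z .
\end{equation}

\begin{lemma}\label{lax}
For $z\ne0$ and $0\le t\le T$,
\[
zp_z=tp_t-\frac{p}{4z}-\frac{wD}{4z^2}.
\]
\end{lemma}

\begin{proof}
Let $H=\partial_t^2-V+z^2$, so that $Hp=0$ and $Hw=z^2w$. Differentiating $Hp=0$ in $z$ and in $t$, and using \eqref{system} and \eqref{D}, we find
\begin{align*}
H(zp_z)&=-2z^2p,\\
H(tp_t)&=tV'p+2(V-z^2)p=-ww'p-2z^2p,\\
H(wD)&=z^2wD+2w'D_t+wD_{tt}=-4z^2ww'p .
\end{align*}
Hence $Y=zp_z-tp_t+p/(4z)+wD/(4z^2)$ solves $HY=0$. At $t=0$,
\[
Y=\frac1{4z}-\frac{z}{4z^2}=0,\qquad
Y_t=-z+\Big(\frac12+z\Big)-\frac{\frac12+z}{4z}+\frac{\frac z2-z^2}{4z^2}=0 .
\]
So $Y$ vanishes identically.
\end{proof}

\section{The extremal function and its sign}\label{sec:extremal}

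Throughout this section $z=x+iy$. Define
\[
E(z)=p(T,z),\qquad \varphi(z)=-\frac{E(z)E(-z)}{4Tz^2},\qquad m(z)=\frac{E(-z)}{E(z)} .
\]
Since $E(0)=w(T)=0$, the function $\varphi$ is entire. It is even, and real on $\R$.

Variation of constants in \eqref{schr} gives
\[
p(t,z)=\cos tz-\Big(1+\frac1{2z}\Big)\sin tz+\frac1z\int_0^t\sin\big((t-s)z\big)V(s)p(s,z)\,ds .
\]
For $|z|\ge1$, Gronwall's inequality shows that $e^{-t|y|}p(t,z)$ is uniformly bounded, and so
\[
E(z)=\cos Tz-\sin Tz+O\big(e^{T|y|}/|z|\big).
\]
It follows that $\varphi(x)=O(x^{-2})$ on $\R$ and that $\varphi\in PW^1_{2T}$. It also follows that, as $y\to+\infty$ and uniformly in $x$,
\begin{equation}\label{asym}
E(\pm z)\sim\frac{1\mp i}{2}\,e^{-iTz},\qquad m(z)\to i .
\end{equation}

\begin{lemma}\label{logder}
We have $\varphi(0)=1$ and
\begin{equation}\label{key}
\frac{m'(z)}{m(z)}=\frac1{2z^2}+\frac{2T}{E(z)E(-z)} .
\end{equation}
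\end{lemma}

\begin{proof}
Since $w(T)=0$, Lemma \ref{lax} at $t=T$ says that
\[
\frac{E'(z)}{E(z)}=\frac{T\,p_t(T,z)}{zE(z)}-\frac1{4z^2}.
\]
The functions $p(\cdot,z)$ and $p(\cdot,-z)$ solve the same equation, so their Wronskian is constant. Comparing $t=T$ with $t=0$ gives
\[
E(z)p_t(T,-z)-p_t(T,z)E(-z)=2z .
\]
Inserting these two formulas into $m'(z)/m(z)=-E'(-z)/E(-z)-E'(z)/E(z)$ yields \eqref{key}. The right side of \eqref{key} equals $(1-1/\varphi(z))/(2z^2)$. The left side is regular at the origin, because $E(z)$ and $E(-z)$ vanish there to the same order. Hence $\varphi(0)=1$.
\end{proof}

\begin{lemma}\label{herglotz}
In the upper half-plane, $m$ is analytic and $\im m>0$.
\end{lemma}

\begin{proof}
Suppose that $\alpha E(z)+\beta E(-z)=0$ for some $z\ne0$ and some real $\alpha,\beta$, not both zero. We claim that $z$ is real. The function
\[
g(t)=\frac{\alpha p(t,z)+\beta p(t,-z)}{w(t)}
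\]
is smooth on $[0,T]$, since its numerator vanishes at the simple zero $T$ of $w$. It satisfies
\[
(w^2g')'=-z^2w^2g,\qquad g(0)=\alpha+\beta,\qquad g'(0)=(\beta-\alpha)z,
\]
and in particular $g\not\equiv0$. Multiplying the differential equation by $\bar g$ and integrating by parts gives
\[
z^2\int_0^Tw^2|g|^2\,dt-(\beta^2-\alpha^2)z-\int_0^Tw^2|g'|^2\,dt=0 .
\]
This quadratic equation for $z$ has real coefficients and nonnegative discriminant, which proves the claim.

Thus $m$ has no poles and takes no real values in the upper half-plane. By \eqref{asym}, $\im m$ is positive there.
\end{proof}

\begin{proposition}\label{reproduce}
For every $f\in PW^1_{2T}$,
\begin{equation}\label{rep}
\int_\R f(x)\sgn\varphi(x)\,dx=f(0).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{herglotz}, the principal branch of $\log m$ is analytic in the upper half-plane, and
\[
h=\frac2\pi\im\log m-1
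\]
is harmonic with $|h|<1$. At real points $x\neq0$ with $\varphi(x)\ne0$, the number $m(x)$ is real and has the sign of $-\varphi(x)$. So $h$ has boundary values $\sgn\varphi$ almost everywhere, and
\begin{equation}\label{poisson}
h(x+iy)=(K_y*\sgn\varphi)(x),\qquad K_y(x)=\frac{y}{\pi(x^2+y^2)} .
\end{equation}

By \eqref{key} and \eqref{asym}, the function $\log m(z)+1/(2z)$ has derivative $O(e^{-2Ty})$ and tends to $i\pi/2$ as $y\to\infty$. Integration along vertical lines gives
\[
\log m(z)=\frac{i\pi}2-\frac1{2z}+O(e^{-2Ty}),
\]
uniformly in $x$. Taking imaginary parts, we obtain
\begin{equation}\label{decay}
\|K_y*\sgn\varphi-K_y\|_{L^\infty(\R)}=O(e^{-2Ty})\qquad(y\to\infty).
\end{equation}

Write $\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}dx$. Assume first that $f$ is a Schwartz function with $\widehat f$ supported in $[-b,b]$, where $b<2T$. Define $f_y$ by $\widehat{f_y}(\xi)=e^{y|\xi|}\widehat f(\xi)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
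\[
\|f_y\|_1\le\|\widehat{f_y}\|_2+\|(\widehat{f_y})'\|_2=O(ye^{by}).
\]
Since $\widehat{K_y}(\xi)=e^{-y|\xi|}$, we have $f=K_y*f_y$. Fubini's theorem and \eqref{decay} now give
\[
\int_\R f\sgn\varphi\,dx-f(0)=\int_\R f_y\,\big(K_y*\sgn\varphi-K_y\big)\,dx=O\big(ye^{(b-2T)y}\big).
\]
Letting $y\to\infty$ proves \eqref{rep} for such $f$.

For general $f\in PW^1_{2T}$, the Paley--Wiener theorem says that $\widehat f$ is supported in $[-2T,2T]$. Fix a Schwartz function $\psi\in PW^1_{2T}$ with $\psi(0)=1$. For $0<\varepsilon<\frac12$, the case already treated applies to $f((1-2\varepsilon)x)\psi(\varepsilon x)$, with $b=2T(1-\varepsilon)$. These functions equal $f(0)$ at the origin and converge to $f$ in $L^1(\R)$ as $\varepsilon\to0$.
\end{proof}

\section{Evaluation of the constants}\label{sec:constants}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{reproduce} gives $|f(0)|\le\|f\|_1$ on $PW^1_{2T}$, and $\|\varphi\|_1=\varphi(0)=1$. Hence $\mathfrak C_{2T}=1$, and by dilation
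\[
\mathfrak C_\tau=\frac{2T}{\tau}=\frac{\theta_*^2}{2\tau}.
\]

We turn to \eqref{rate}. Replacing a polynomial by its even part preserves its value at $0$ and does not increase its norm in $L^1[-1,1]$. We may therefore assume that $n$ is even, so that $N=n+3$, and consider even polynomials only.

Let $P$ be even, with $\deg P\le n$ and $P(0)=1$. Then
\[
f(x)=P(\sin x)\cos x\,\Big(\frac{\sin x}{x}\Big)^2
\]
belongs to $PW^1_N$ and $f(0)=1$. Since $|P(\sin x)\cos x|$ has period $\pi$ and $\sum_{j\in\Z}\sin^2x/(x+j\pi)^2=1$,
\[
\frac{2T}N\le\|f\|_1=\int_{-\pi/2}^{\pi/2}|P(\sin x)|\cos x\,dx=\int_{-1}^1|P(x)|\,dx .
\]
This is the lower bound.

For the upper bound, put
\[
F(x)=\varphi\Big(\frac{Nx}{2T}\Big),\qquad G(x)=\sum_{j\in\Z}(-1)^jF(x+j\pi).
\]
The function $G$ is continuous and even, and $G(x+\pi)=-G(x)$. Its Fourier coefficients of even index vanish. The coefficient of odd index $\ell$ is $\widehat F(\ell)/\pi$, which vanishes for $|\ell|\ge N$ because $\widehat F$ is continuous and supported in $[-N,N]$. So $G$ is a linear combination of $\cos x,\cos3x,\dots,\cos(n+1)x$. Hence $G(x)=P(\sin x)\cos x$ for a polynomial $P$ of degree at most $n$. We have
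\[
\int_{-1}^1|P(x)|\,dx=\int_{-\pi/2}^{\pi/2}|G(x)|\,dx\le\|F\|_1=\frac{2T}N ,
\]
and $\varphi(x)=O(x^{-2})$ gives $P(0)=G(0)=1+O(N^{-2})$. Dividing $P$ by $P(0)$ completes the proof.
\end{proof}

\section{Local expansion at the singularity}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{second}]
Put $I=\int_0^Tw^2\,dt$. An integration by parts in \eqref{Vint} gives $I=2T^2V(T)$. Integrating \eqref{D} over $[0,T]$ gives
\[
w'(T)E(z)=z+z^2\int_0^Tw(t)p(t,z)\,dt=z+Iz^2+O(z^3).
\]
Hence $m(z)=-1+2Iz+O(z^2)$, and $h(iy)=1-4Iy/\pi+O(y^2)$ as $y\to0+$.

By uniqueness, $\varphi(\mathscr Cx)$ is the extremal function for $\tau=\pi$, so $\varphi$ changes sign exactly at the points $\pm\mathscr C\tau_j$. From \eqref{poisson} we get
\[
4I=\lim_{y\to0+}\frac{\pi(1-h(iy))}{y}=\int_\R\frac{1-\sgn\varphi(x)}{x^2}\,dx=-\frac{4L}{\mathscr C}.
\]
Since $\mathscr C=2\pi/\theta_*^2$, this says that $\theta_*^2V(T)=-4L/\pi$.

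By Lemma \ref{potential}, $w''(T)=0$ and $w'''(T)=V(T)w'(T)$. Therefore
\[
w(t)=\frac{T-t}{\theta_*}\Big(1+\frac{V(T)}6(t-T)^2+O(|t-T|^3)\Big),\qquad
t-T=\frac{\theta_*s}2\Big(1+\frac s{2\theta_*}\Big),
\]
and
\[
v=-2\log w=\log\frac4{s^2}-\frac s{\theta_*}+\Big(\frac1{4\theta_*^2}-\frac{\theta_*^2V(T)}{12}\Big)s^2+O(|s|^3).
\]
The coefficient of $s^2$ equals $\mathscr C/(8\pi)+L/(3\pi)$.
\end{proof}

\end{document}
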